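\documentclass{amsart}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ltens}{\otimes^{\mathbf{L}}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\modcat}{\textup{-mod}}
\newcommand{\cadd}{\textup{-add}}
\newcommand{\stEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rad}{rad}
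\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Coherent Periodicity and Self-Perverse Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, \emph{coherent periodicity}, for an arbitrary finite-dimensional algebra to have a two-step self-perverse equivalence of a given width, and extend it to longer filtrations. For symmetric algebras defined over a finite field, including all blocks of finite groups, an equivalence of some positive width exists exactly when a certain module over an idempotent algebra is periodic. Examples show that this fails over every field which is not algebraic over a finite field, and that Dabson's strong periodicity is not necessary over any field.
\end{abstract}

\maketitle

\section{Introduction}

The perverse equivalences of Chuang and Rouquier \cite{CR} are the derived equivalences which become shifted equivalences of abelian categories on the layers of a filtration. The filtration and the shifts determine the target algebra up to Morita equivalence. It is therefore natural to ask when the target is the algebra with which one began.

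Let $A$ be a basic finite-dimensional algebra over a field $k$, and let $e$ be an idempotent. Put
\[
P=Ae,\qquad E=eAe,\qquad M=eA(1-e),\qquad \Lambda=A/AeA.
\]
A two-step self-perverse equivalence of \emph{width $n$ at $P$} preserves $\Lambda\modcat$ and shifts the quotient category $E\modcat$ by $n$. For symmetric $A$, Grant \cite{Grant} constructed one whenever the algebra $E$ is twisted periodic of period $n$. Dabson \cite{Dab} weakened the hypothesis to \emph{strong periodicity} of $M$ and its dual, meaning periodicity induced by a twisted Hochschild class of $E$. His main theorem also contains a converse, for equivalences $\Phi$ admitting a natural transformation $\mathrm{Id}\to\Phi$ which is invertible on $\Lambda\modcat$.

We remove the natural transformation, the symmetry of $A$ and the restriction to two steps. Strong periodicity must then be replaced by a weaker condition. Call $e$ \emph{reflexive} if $M$ is totally reflexive with $E$-dual $(1-e)Ae$; this is automatic for symmetric algebras. In that case $\Lambda$ acts on $M$ in the stable category, and the multiplication of $A$ singles out a space $K$ of stable maps $M\to\Omega M$. We call $M$ \emph{coherently $\sigma$-periodic} of period $n$ if some isomorphism $\Omega^nM\cong{}_\sigma M$ respects these two structures and has vanishing obstruction class in a second Hochschild cohomology group of $\Lambda$. The class is computed from the first $n$ terms of a projective resolution of $M$. The two-step case of our main result, Theorem \ref{thm:main}, reads as follows.

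\begin{thm*}
Let $n\ge1$. The algebra $A$ has a self-perverse equivalence of width $n$ at $P$ if and only if $e$ is reflexive and $M$ is coherently $\sigma$-periodic of period $n$ for some automorphism $\sigma$ of $E$.
\end{thm*}

One would like ordinary periodicity to be enough. It is enough if $A$ is symmetric and $\Lambda=k$ (Corollary \ref{cor:hereditary}). If the width is not prescribed, we have Theorem \ref{thm:finite}, which covers every block of every finite group.

\begin{thm*}
If $A$ and $e$ are defined over a finite field, then $A$ has a self-perverse equivalence of some positive width at $P$ if and only if $e$ is reflexive and $M$ is periodic.
\end{thm*}

In general, however, neither strong periodicity nor any other property of the pair $(E,M)$ characterises existence. This is the content of Theorems \ref{thm:notstrong} and \ref{thm:notenough}.

\begin{thm*}
Over every field there is a symmetric algebra with a self-perverse equivalence of width $1$ for which $M$ is not strongly periodic, whatever the twist and the period. Over every field which is not algebraic over a finite field, there are two symmetric algebras with the same $E$ and the same periodic module $M$, such that one has a self-perverse equivalence of width $1$ at $P$ and the other has none of any positive width.
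\end{thm*}

Several ingredients have precedents. Miyachi \cite[Theorem 4.11]{Miy} extended tilting complexes from $E$ to $A$ for symmetric algebras, and Hu and Xi \cite{HX} did so for Nakayama-stable idempotents. We do the same for reflexive idempotents; the new point is to decide when the resulting algebra is $A$. The link between iterated tilts and the syzygies of $M$ appears in \cite{Grant} and \cite{Ric13}. Skowyrski \cite{Sko}, building on Dugas \cite{Dug}, has studied the recurrence of iterated tilts, modulo the socle, at a vertex with periodic simple module. The action of $\Lambda$ and the space $K$ are low-degree parts of Booth's comparison map \cite{Booth} from the derived quotient to the singularity category. Zhang \cite{Zha} constructs spherical twists from periodic derived quotients.

Section \ref{sec:background} collects the results we quote. Section \ref{sec:reflexive} shows how to recover $A$ from $E$ and stable information, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:blocks} treats symmetric algebras and blocks. Section \ref{sec:examples} contains the examples, which also show that no clause in the definition of coherent periodicity can be dropped.

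\section{Background}\label{sec:background}

Throughout, $k$ is any field, algebras are finite-dimensional and basic, and modules are finitely generated left modules. Complexes are graded homologically. Morphisms of modules and complexes are composed from left to right, so that $\End_A(Ae)=eAe$; functors are composed as usual. An unadorned $\Hom$ is taken in the derived category, $\langle X\rangle$ is the thick subcategory generated by $X$, and $(-)^*$ is the $k$-dual.

For a pair $(A,e)$ we keep the notation $P,E,M,\Lambda$, and set
\[
f=1-e,\qquad Q=Af,\qquad C=fAf,\qquad S=\Lambda/\rad\Lambda,\qquad \cA_1=\Lambda\modcat .
\]
Primes indicate the corresponding objects for a second pair $(A',e')$. We also write $e$ for the exact functor $X\mapsto eX$. Its kernel on modules is $\cA_1$, and it restricts to an equivalence $\langle P\rangle\to\Perf(E)$ with inverse $P\ltens_E-$.

\subsection{Derived equivalences}

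A derived equivalence is \emph{standard} if it is given by tensoring with a complex of bimodules. Parts (i) and (ii) below are due to Rickard \cite{Ric89,Ric91}, and part (iii) to Keller \cite{Kel}.

\begin{thm}\label{thm:standard}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A tilting complex $T$ over $A$, with its action of $B=\End(T)$, lifts to a complex of $A$-$B$-bimodules, and $\rhom_A(T,-)$ is a standard equivalence $D^b(A)\to D^b(B)$.
\item Every derived equivalence agrees on objects with a standard one.
\item Let $X,Y$ be complexes of $A$-$B$-bimodules with $\Hom_{D(A)}(X,X[i])=0$ for $i<0$. An isomorphism $X\to Y$ in $D(A)$ commuting with the action of $B$ lifts to the derived category of bimodules.
\end{enumerate}
\end{thm}

Let $\nu=A^*\ltens_A-$. For $Z$ perfect there is a natural isomorphism $\Hom(X,\nu Z)\cong\Hom(Z,X)^*$. Hence derived equivalences commute with $\nu$ on perfect objects.

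\subsection{Perverse equivalences}

Let $0=\cA_0\subset\cA_1\subset\dots\subset\cA_r=A\modcat$ be a filtration by Serre subcategories. Its $i$th \emph{layer} is the set of simple modules in $\cA_i$ but not in $\cA_{i-1}$. We use the description of perversity in \cite[Lemma 4.19]{CR}.

An autoequivalence $\Phi$ of $D^b(A)$ is \emph{self-perverse relative to $(\cA_\bullet,p)$} if, for each $L$ in layer $i$, all composition factors of $H_*(\Phi L)$ lie in $\cA_{i-1}$ except for one, say $L'$, which lies in layer $i$ and occurs in degree $p(i)$, and if $L\mapsto L'$ permutes the layer. After a shift we may, and always do, assume $p(1)=0$. Then $\Phi(\cA_1)=\cA_1$. By Theorem \ref{thm:standard}(ii) we may take $\Phi$ to be standard. When $r=2$, the \emph{width} is $p(2)$; passing to $\Phi^{-1}$ changes its sign.

The layers $2,\dots,r$ and the restriction of $p$ give the \emph{induced perversity data} for $E$.

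\begin{defn}
An equivalence $\Phi:D^b(A)\to D^b(A')$ \emph{extends} an equivalence $\Psi:D^b(E)\to D^b(E')$ if $\Phi(\cA_1)=\cA_1'$ and $e'\Phi\cong\Psi e$.
\end{defn}

\begin{lem}\label{lem:restrict}
A standard autoequivalence $\Phi$ of $D^b(A)$ with $\Phi(\cA_1)=\cA_1$ extends a standard autoequivalence of $D^b(E)$. If $\Phi$ extends $\Psi$, then $\Phi$ is self-perverse relative to $(\cA_\bullet,p)$ if and only if $\Psi$ is self-perverse relative to the induced data.
\end{lem}

\begin{proof}
Write $\Phi=X\ltens_A-$. The perfect complex of right modules $eX$ satisfies $eX\ltens_AS=0$, so its minimal model has terms in $eA\cadd$. Thus $eXe\ltens_EeA\to eX$ is an isomorphism, and $e\Phi\cong\Psi e$ for $\Psi=eXe\ltens_E-$. If $\tilde X$ is the inverse of $X$, then $eXe\ltens_Ee\tilde Xe\cong eX\ltens_A\tilde Xe\cong E$, and likewise in the other order. So $\Psi$ is a standard equivalence. The last assertion holds because $e$ is exact, kills the first layer and sends the other simple modules bijectively to the simple $E$-modules.
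\end{proof}

\subsection{Silting reduction}

An object $U$ of a triangulated category is \emph{presilting} if $\Hom(U,U[i])=0$ for $i>0$, and \emph{silting} if moreover $\langle U\rangle$ is the whole category. For a presilting $U\in\Perf(A)$, put
\[
\cZ_U=\{V\in\Perf(A):\Hom(U,V[i])=0=\Hom(V,U[i])\text{ for all }i>0\}.
\]
Parts (i) and (ii) of the next theorem are due to Iyama and Yang \cite[Section 3]{IY}, and part (iii) to Koenig and Yang \cite[Section 5]{KY}.

\begin{thm}\label{thm:silting}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The quotient functor induces an equivalence from $\cZ_U$, modulo the maps factoring through $U\cadd$, to $\Perf(A)/\langle U\rangle$.
\item For $V\in\cZ_U$, the object $U\oplus V$ is silting in $\Perf(A)$ if and only if $V$ is silting in $\Perf(A)/\langle U\rangle$.
\item If $T\in\Perf(A)$ is silting, the conditions $\Hom(T,X[i])=0$ for $i>0$, respectively for $i<0$, define a t-structure $(D^{\le0},D^{\ge0})$ on $D^b(A)$.
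\end{enumerate}
\end{thm}

If two objects of $\cZ_U$ have no non-zero summand in $U\cadd$, then maps between them factoring through $U\cadd$ are radical. So an isomorphism between them in the quotient lifts to an isomorphism in $\Perf(A)$.

\subsection{Periodic modules}

For an $E$-module $L$, write $L^\vee=\Hom_E(L,E)$, write $\Omega L$ for the kernel of a projective cover, and write ${}_\sigma L$ for the twist on which $x$ acts as $\sigma(x)$. We call $L$ \emph{periodic} if $\Omega^nL\cong L$ for some $n\ge1$. For self-injective $E$, Dabson \cite{Dab} calls $L$ \emph{strongly $\sigma$-periodic of period $n$} if there is $\alpha\in\Ext^n_{E\otimes E^{\op}}(E,{}_\sigma E)$ such that $\alpha\ltens_EL$ induces an isomorphism $\Omega^nL\cong{}_\sigma L$.

The module $L$ is \emph{totally reflexive} if $L\to L^{\vee\vee}$ is bijective and $\Ext^i_E(L,E)=0=\Ext^i_{E^{\op}}(L^\vee,E)$ for $i>0$. The stable category of such modules embeds fully faithfully in $\Dsg(E)=D^b(E)/\Perf(E)$, with $\Omega$ corresponding to $[-1]$; see \cite{Buch,BJO}. If such an $L$ has no projective summands, then neither has $\Omega L$.

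\section{Reflexive Idempotents and Stable Data}\label{sec:reflexive}

\subsection{Reflexive idempotents}

\begin{defn}\label{defn:reflexive}
The idempotent $e$, or the pair $(A,e)$, is \emph{reflexive} if
\[
\Hom(S,P[i])=0=\Hom(\nu P,S[i])\quad\text{for all }i\in\mathbb Z.
\]
Equivalently, $\Hom(X,Z)=0=\Hom(\nu Z,X)$ for all $Z\in\langle P\rangle$ and all $X\in D^b(A)$ with $eX=0$.
\end{defn}

If $A$ is symmetric, then $\nu P\cong P$ and every idempotent is reflexive. We now check that the definition agrees with the one in the introduction.

Applying $\rhom_A(-,Y)$ to the multiplication $Ae\ltens_EeA\to A$ and its cone gives a triangle $\Gamma Y\to Y\to\rhom_E(eA,eY)\rightsquigarrow$. Here $\Gamma$ is a triangulated functor to the unbounded derived category, and $e\Gamma Y=0$. We obtain a long exact sequence
\begin{equation}\label{eq:les}
\dots\to\Hom(X,\Gamma Y[i])\to\Hom(X,Y[i])\to\Hom(eX,eY[i])\to\cdots.
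\end{equation}

\begin{lem}\label{lem:reflexive}
The idempotent $e$ is reflexive if and only if $M$ is totally reflexive and multiplication induces an isomorphism $fAe\cong M^\vee$. In this case $\Gamma P=0$.
\end{lem}

\begin{proof}
The homology of $\Gamma P$ lies in $\cA_1$ and vanishes in positive degrees. If it is non-zero, its highest term receives a non-zero map from $S$. So $\Gamma P=0$ if and only if $\Hom(S,\Gamma P[i])=0$ for all $i$. By \eqref{eq:les}, these groups are $\Hom(S,P[i])$. Thus the first vanishing condition says that $Ae\cong\rhom_E(eA,E)$. Since $\nu P=(eA)^*$, the second is the first for $A^{\op}$, and says that $eA\cong\rhom_{E^{\op}}(Ae,E)$. Now use $eA=E\oplus M$ and $Ae=E\oplus fAe$.
\end{proof}

\subsection{Stable data}

Let $(A,e)$ be reflexive. Then
\[
A=\begin{pmatrix}E&M\\ M^\vee&C\end{pmatrix},
\]
and the multiplication is determined by $E$, $M$, the algebra $C$ and the maps
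\[
\mu:M^\vee\otimes_EM\to C,\qquad \rho:C\to\End_E(M).
\]
Set
\[
K=\ker\mu,\qquad I=\im\mu,\qquad N=I\cap\ker\rho.
\]
As $A$ is basic, $M$, $M^\vee$ and $I$ lie in $\rad A$. In particular $M$ has no projective summands. The ideal $\rho(I)$ consists of the endomorphisms factoring through a projective module, so $\rho$ induces a homomorphism
\[
\pi:\Lambda=C/I\to\stEnd_E(M).
\]
Both actions of $C$ on $I$ factor through $\rho$. Hence $IN=NI=0$, and $N$ is a $\Lambda$-bimodule.

Let $F\to M$ be a projective cover. Then $M^\vee\otimes_EM$ is the quotient of $M^\vee\otimes_EF=\Hom_E(M,F)$ by the image of $M^\vee\otimes_E\Omega M$. It follows that
\begin{equation}\label{eq:tate}
\ker\bigl(M^\vee\otimes_EM\to\End_E(M)\bigr)\cong\underline{\Hom}_E(M,\Omega M)=\Hom_{\Dsg(E)}(M,M[-1]).
\end{equation}
We use this to regard $K$ as a space of maps in $\Dsg(E)$.

\begin{defn}\label{defn:datum}
A \emph{stable datum} over $E$ is a quadruple $(M,\Lambda,\pi,K)$, consisting of an object $M$ of $\Dsg(E)$, an algebra $\Lambda$, a homomorphism $\pi:\Lambda\to\End_{\Dsg(E)}(M)$ and a subspace $K$ of $\Hom_{\Dsg(E)}(M,M[-1])$. An \emph{isomorphism} of stable data is a pair of isomorphisms $\tau:\Lambda\to\Lambda'$ and $\theta:M\to M'$ such that conjugation by $\theta$
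\begin{enumerate}[label=(\alph*)]
\item sends $\pi(a)$ to $\pi'(\tau(a))$ for all $a\in\Lambda$, and
\item sends $K$ onto $K'$.
\end{enumerate}
We write $\delta(A)$ for the stable datum of a reflexive pair $(A,e)$.
\end{defn}

A derived equivalence $\Psi:D^b(E)\to D^b(E')$ carries a stable datum $\delta$ over $E$ to a stable datum $\Psi\delta$ over $E'$. To exploit this, we describe $\delta(A)$ by means of the category $\cQ=\Perf(A)/\langle P\rangle$.

\begin{lem}\label{lem:intrinsic}
We have $\End_{\cQ}(Q)=\Lambda$. The functor $e:\cQ\to\Dsg(E)$ induces $\pi$ on this algebra, and maps $\Hom_{\cQ}(Q,Q[-1])$ onto $K$.
\end{lem}

\begin{proof}
The statements about $\Lambda$ and $\pi$ follow from Theorem \ref{thm:silting}(i) with $U=P$. The projective cover $F\to M$ gives a triangle $Z\to P\otimes_EF\to Q\rightsquigarrow$. Here $Z\in\cZ_P$, $eZ\cong\Omega M$, and $Z\cong Q[-1]$ in $\cQ$. By the same theorem, every map $Q\to Z$ in $\cQ$ comes from
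\[
\Hom(Q,Z)=\ker(M^\vee\otimes_EF\to C).
\]
The image of this space in $M^\vee\otimes_EM$ is $K$. Now apply \eqref{eq:tate}.
\end{proof}

\subsection{Reconstruction}

\begin{prop}\label{prop:compare}
Let $(A,e)$ and $(A',e')$ be reflexive pairs with $E=E'$. To each isomorphism $\xi=(\tau,\theta):\delta(A)\to\delta(A')$ is attached a class
\[
o(\xi)\in\HH^2(\Lambda',N'),
\]
which vanishes if and only if $\xi$ is induced by an algebra isomorphism $A\to A'$ restricting to the identity of $E$.
\end{prop}

\begin{proof}
Lift $\theta$ to a module map. This is an isomorphism, as $M$ and $M'$ have no projective summands. Use it to identify $M$ with $M'$, and use $\tau$ to identify $\Lambda$ with $\Lambda'$. By (b), this identifies $I=(M^\vee\otimes_EM)/K$ with $I'$, and $N$ with $N'$.

Choose linear sections $s:\Lambda\to C$ and $s':\Lambda\to C'$. By (a), $\rho(s(a))-\rho'(s'(a))$ lies in $\rho(I)$. After altering $s'$ by a map into $I$, we may assume that this difference is zero. Then $s(a)$ and $s'(a)$ act in the same way on $M$, $M^\vee$ and $I$. Define factor sets with values in $I$ by
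\[
c(a,b)=s(a)s(b)-s(ab),\qquad c'(a,b)=s'(a)s'(b)-s'(ab).
\]
They have the same image in $\End_E(M)$, so $c-c'$ takes values in $N$. Associativity gives
\[
s(a)c(b,d)-c(ab,d)+c(a,bd)-c(a,b)s(d)=0,
\]
and similarly for $c'$. Subtracting, we see that $c-c'$ is a Hochschild $2$-cocycle. Let $o(\xi)$ be its class.

Another admissible pair of sections has the form $(s+h,s'+h')$, where $h,h':\Lambda\to I$ and $h-h'$ has values in $N$. This changes $c(a,b)$ by
\[
s(a)h(b)-h(ab)+h(a)s(b)+h(a)h(b).
\]
Since $IN=NI=0$, we have $h(a)h(b)=h'(a)h'(b)$. So $c-c'$ changes by the coboundary of $h-h'$. Two lifts of $\theta$ differ by a factor $1+\rho(y)$ with $y\in I$. This factor is induced by conjugation by the unit $1+y$ of $A$, which acts trivially on $E$, $\Lambda$ and $N$. Thus $o(\xi)$ is well defined.

If $\xi$ is induced by an isomorphism $j$, we may take $s'=j\circ s$, and then $c=c'$. Conversely, if $o(\xi)=0$, we can alter $s'$ by a map into $N$ so that $c=c'$. Then $s(a)+y\mapsto s'(a)+y$, for $y\in I$, is an algebra isomorphism $C\to C'$ compatible with $\mu$ and $\rho$. Together with the identity maps of $E$, $M$ and $M^\vee$, it gives the required isomorphism.
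\end{proof}

\section{Coherently Periodic Modules and Perverse Equivalences}\label{sec:main}

\subsection{Extending equivalences}

\begin{prop}\label{prop:transport}
Let $(A,e)$ be reflexive and let $\Psi:D^b(E)\to D^b(E')$ be a standard equivalence. There are a reflexive pair $(A^\Psi,e^\Psi)$ with idempotent algebra $E'$, a standard equivalence $\Phi_\Psi:D^b(A)\to D^b(A^\Psi)$ extending $\Psi$, and an isomorphism $\iota:\Psi\delta(A)\to\delta(A^\Psi)$.
\end{prop}

\begin{proof}
Write $\Psi^{-1}=Z\ltens_{E'}-$ and put $U=P\ltens_EZ$. Then $\langle U\rangle=\langle P\rangle$, $\End(U)=E'$, and $\Hom(U,U[i])=0$ for $i\ne0$. By Theorem \ref{thm:silting}(i), there is an object $V\in\cZ_U$, with no non-zero summand in $U\cadd$, together with an isomorphism $Q\cong V$ in $\cQ$. This pair is unique up to isomorphism. Theorem \ref{thm:silting}(ii), applied first to $P$ and then to $U$, shows that $T=U\oplus V$ is silting. It is basic because $E'$ and $\Lambda$ are.

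We show that $T$ is tilting. Denote by $X^{<0}$ and $X^{>0}$ the truncations of $X$ for the t-structure of Theorem \ref{thm:silting}(iii). Since $\Hom(U,U[i])=0$ for $i<0$, we have $\Hom(U,U^{<0}[i])=0$ for all $i$, that is, $e(U^{<0})=0$. By reflexivity the canonical map $U^{<0}\to U$ is zero, so $U^{<0}=0$. Hence
\[
\Hom(T,U[i])=0\quad\text{for }i<0.
\]
Similarly, $\Hom(U,\nu U[i])\cong\Hom(U,U[-i])^*$ vanishes for $i>0$, so $e$ kills $(\nu U)^{>0}$. By reflexivity the canonical map $\nu U\to(\nu U)^{>0}$ is zero, so $(\nu U)^{>0}=0$. Hence
\[
\Hom(U,T[i])\cong\Hom(T,\nu U[-i])^*=0\quad\text{for }i<0.
\]
In particular $\Psi(eV)$ has homology only in degree $0$, and so $\Hom(eV,eV[i])=0$ for $i<0$.

The groups $\Hom(X,\Gamma Y[i])$ vanish if $X\in\langle P\rangle$, because $e\Gamma Y=0$. They also vanish if $Y\in\langle P\rangle$, because $\Gamma P=0$. For perfect $X$ and $Y$, they therefore depend only on the images of $X$ and $Y$ in $\cQ$. Thus $\Hom(V,\Gamma V[i])\cong\Hom(Q,\Gamma Q[i])$. This is zero for $i<0$, since $\Gamma Q$ has no homology in positive degrees. By \eqref{eq:les}, $\Hom(V,V[i])=0$ for $i<0$, and $T$ is tilting.

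Let $A^\Psi=\End(T)$, let $e^\Psi$ be the projection onto $U$, and let $\Phi_\Psi=\rhom_A(T,-)$. By Theorem \ref{thm:standard}(iii), $Te^\Psi\cong P\ltens_EZ$ as complexes of bimodules, whence $e^\Psi\Phi_\Psi\cong\Psi e$. If $eX=0$, then $\Hom(-,X)$ factors through $\cQ$, so $\Hom(V,X[i])\cong\Hom(Q,X[i])$. For such $X$, it follows that $\Phi_\Psi X$ is a module exactly when $X$ is. Therefore $\Phi_\Psi$ extends $\Psi$.

The second form of Definition \ref{defn:reflexive} is preserved by $\Phi_\Psi$, so $e^\Psi$ is reflexive. Finally, the isomorphism $Q\cong V$ in $\cQ$ and Lemma \ref{lem:intrinsic}, applied to both pairs, give $\iota$.
\end{proof}

From now on, $A^\Psi$ and $\iota$ are those constructed in this proof.

\subsection{Coherent periodicity}\label{subsec:coherent}

\begin{defn}
Let $(A,e)$ be reflexive and let $\Psi$ be a standard autoequivalence of $D^b(E)$. We say that $M$ is \emph{coherently $\Psi$-periodic}, relative to $A$, if there is an isomorphism $\xi:\Psi\delta(A)\to\delta(A)$ such that
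\begin{enumerate}[label=(\alph*),start=3]
\item the class $o(\xi\circ\iota^{-1})\in\HH^2(\Lambda,N)$ is zero.
\end{enumerate}
When $\Psi={}_{\sigma^{-1}}(-)[-n]$, we say that $M$ is \emph{coherently $\sigma$-periodic of period $n$}.
\end{defn}

In the last case, $\xi$ consists of an automorphism $\tau$ of $\Lambda$ and a stable isomorphism $\theta:\Omega^nM\to{}_\sigma M$ satisfying (a) and (b) of Definition \ref{defn:datum}. We make (c) explicit. Let $F_\bullet\to M$ be a minimal projective resolution, and consider the complex
\[
V_n=\bigl(P\otimes_EF_{n-1}\to\dots\to P\otimes_EF_0\to Q\bigr),
\]
with $Q$ in degree $0$. Then $eV_n\cong(\Omega^nM)[n]$, so $V_n$ lies in $\cZ_{P[n]}$ and has no non-zero summand in $P[n]\cadd$. Clearly $V_n\cong Q$ in $\cQ$. Thus $A^\Psi$ is the iterated tilt
\[
A^{(n)}=\End(P[n]\oplus V_n),
\]
and $\sigma$ affects only the identification of its idempotent algebra with $E$.

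Choose a linear section $s:\Lambda\to C$, with factor set $c$, and lift it linearly to chain endomorphisms $\tilde s(a)$ of $V_n$. The chain map $\tilde s(a)\tilde s(b)-\tilde s(ab)$ has degree zero component in $I$. By exactness of the resolution, it is homotopic to a chain map concentrated in degree $n$, which amounts to a map $F_{n-1}\to\Omega^nM$. Restricting along $\Omega^nM\subset F_{n-1}$ in the first factor of $F_{n-1}^\vee\otimes_E\Omega^nM$ gives an element
\[
c_n(a,b)\in(\Omega^nM)^\vee\otimes_E\Omega^nM.
\]
This represents the factor set of $\tilde s$ in $A^{(n)}$. The class in (c) compares $c_n$ with $c$, once the two sections have been matched through $(\tau,\theta)$ as in Proposition \ref{prop:compare}.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $(\cA_\bullet,p)$ be perversity data for $A$, with $\cA_1=\Lambda\modcat$ and $p(1)=0$. Suppose that $p(i)\ne0$ for all $i>1$, or that $A$ is symmetric. The following are equivalent.
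\begin{enumerate}[label=(\roman*)]
\item There is a self-perverse equivalence of $A$ relative to $(\cA_\bullet,p)$.
\item The idempotent $e$ is reflexive, and $M$ is coherently $\Psi$-periodic for some standard autoequivalence $\Psi$ of $D^b(E)$ which is self-perverse relative to the induced data.
\end{enumerate}
In particular, for any pair $(A,e)$ and any $n\ge1$, there is a self-perverse equivalence of width $n$ at $P$ if and only if $e$ is reflexive and $M$ is coherently $\sigma$-periodic of period $n$ for some automorphism $\sigma$ of $E$.
\end{thm}

For longer filtrations the criterion is recursive. If $A$ is symmetric or $p$ is injective, the hypothesis passes to $E$, and the layers may be removed one at a time. The proof shows that, for reflexive $e$, a given $\Psi$ extends to an autoequivalence exactly when $M$ is coherently $\Psi$-periodic.

\subsection{Necessary conditions}

\begin{lem}\label{lem:forced}
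If $\Phi$ is self-perverse relative to $(\cA_\bullet,p)$ and $p(i)\ne0$ for all $i>1$, then $e$ is reflexive.
\end{lem}

\begin{proof}
Let $P_i$ be the projective cover of the sum of the modules in layer $i$, so that $P=\bigoplus_{i>1}P_i$. We prove the vanishing conditions for $P_i$ by descending induction on $i>1$.

For $L$ in layer $j\le i$, the group $\Hom(\Phi^{-1}P_i,L[m])\cong\Hom(P_i,\Phi L[m])$ is non-zero exactly when $j=i$ and $m=-p(i)$. Reading off the minimal model, we find that $\Phi^{-1}P_i$ is isomorphic, modulo $\langle\bigoplus_{j>i}P_j\rangle$, to $\tilde P_i[-p(i)]$, where $\tilde P_i\cadd=P_i\cadd$. Also $\Phi^{-1}S\cong S$. The induction hypothesis gives
\begin{align*}
\Hom(S,P_i[m])&\cong\Hom(S,\tilde P_i[m-p(i)]),\\
\Hom(\nu P_i,S[m])&\cong\Hom(\nu\tilde P_i,S[m+p(i)]).
\end{align*}
So the vanishing of either group on the left depends only on $m$ modulo $p(i)$. Both vanish for $m<0$, and hence for all $m$.
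\end{proof}

\begin{lem}\label{lem:unique}
Let $(A,e)$ be reflexive. If $\Phi:D^b(A)\to D^b(A')$ extends a standard equivalence $\Psi$, then there is an isomorphism $A^\Psi\to A'$ restricting to the identity of $E'$.
\end{lem}

\begin{proof}
Let $U,V$ be as in Proposition \ref{prop:transport}. The objects $U$ and $\Phi^{-1}P'$ both represent $X\mapsto H_0(\Psi eX)$, so they are isomorphic compatibly with the actions of $E'$. Hence $V'=\Phi^{-1}Q'$ lies in $\cZ_U$ and has no non-zero summand in $U\cadd$.

If $L\in\cA_1$ is simple, so is $\Phi L\in\cA_1'$. Thus $\Hom(V',L[m])$ vanishes for $m\ne0$, and is one-dimensional over $\End(L)$ for $m=0$. The minimal model of $V'$ therefore consists of one copy of $Q$ in degree $0$ and of terms in $P\cadd$. So $V'\cong Q\cong V$ in $\cQ$, and then $V'\cong V$ in $\Perf(A)$. This gives $A^\Psi=\End(U\oplus V)\cong\End(\Phi^{-1}A')\cong A'$.
\end{proof}

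\begin{proof}[Proof of Theorem \ref{thm:main}, (i) implies (ii)]
Let $\Phi$ be a standard self-perverse equivalence. The idempotent $e$ is reflexive, by Lemma \ref{lem:forced} or by symmetry. By Lemma \ref{lem:restrict}, $\Phi$ extends a standard self-perverse equivalence $\Psi$. Lemma \ref{lem:unique} gives an isomorphism $A^\Psi\to A$ fixing $E$. By Proposition \ref{prop:compare}, the induced isomorphism $\eta:\delta(A^\Psi)\to\delta(A)$ has $o(\eta)=0$. Take $\xi=\eta\circ\iota$.
\end{proof}

\subsection{Sufficient conditions}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Assume (ii). Proposition \ref{prop:compare} gives an isomorphism $A^\Psi\to A$ fixing $E$. Through it, $\Phi_\Psi$ becomes an autoequivalence of $D^b(A)$ extending $\Psi$. It is self-perverse by Lemma \ref{lem:restrict}.

For the last assertion, take $r=2$ and $p(2)=-n$. A standard autoequivalence $\Psi$ is self-perverse for the induced data exactly when $\Psi[n]$ permutes the simple modules, that is, when $\Psi[n]$ is a Morita equivalence. As $E$ is basic, this means that $\Psi\cong{}_{\sigma^{-1}}(-)[-n]$ for some $\sigma$.
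\end{proof}

We record a consequence for iterated tilts. We write $e$ for the distinguished idempotent of each $A^{(m)}$, and set $A^{(0)}=A$.

\begin{cor}\label{cor:cycle}
Let $e$ be reflexive and $n\ge1$. If $A$ has a self-perverse equivalence of width $n$ at $P$, then $(A^{(n)},e)\cong(A,e)$. Conversely, such an equivalence exists if $(A^{(m)},e)\cong(A^{(m+n)},e)$ for some $m\ge0$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lem:unique}. For the second, identify the two pairs. Then $\Phi_{[-m-n]}^{-1}\Phi_{[-m]}$ extends the composite of a twist with $[n]$, and Lemma \ref{lem:restrict} applies.
\end{proof}

\section{Application to Symmetric Algebras and Blocks}\label{sec:blocks}

\subsection{Symmetric algebras}

Let $A$ have a symmetrising form $t$, and put $R=\pi(\Lambda)\subset\stEnd_E(M)$. For an automorphism $\sigma$ of $E$, let $z_\sigma$ be the central unit of $E$ with $t(\sigma^{-1}(x))=t(z_\sigma x)$ for all $x\in E$.

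\begin{lem}\label{lem:symmetric}
We have $N\cong R^*$ as $\Lambda$-bimodules. If $\tau$ and $\theta:\Omega^nM\to{}_\sigma M$ satisfy \textup{(a)}, then they satisfy \textup{(b)} if and only if multiplication by $z_\sigma$, as a stable endomorphism of $M$, lies in $R$.
\end{lem}

\begin{proof}
The form $t|_E$ identifies $M^\vee$ with $M^*$. So $(\varphi\otimes m,g)\mapsto t(\varphi(mg))$ is a perfect pairing between $M^\vee\otimes_EM$ and $\End_E(M)$. It sends $(y,\rho(c))$ to $t(\mu(y)c)$. Since $t$ is non-degenerate on $C$, we get $K=\rho(C)^\perp$. Moreover, $\rho(c)=0$ if and only if $t(cI)=0$, so the kernel in \eqref{eq:tate} is $\rho(I)^\perp$. Hence $N\cong\rho(I)^\perp/\rho(C)^\perp\cong R^*$.

Let $\Psi={}_{\sigma^{-1}}(-)[-n]$ and $T=P[n]\oplus V_n$. The formula $g\mapsto\sum_i(-1)^it(\tr g_i)$, with $\tr$ the Hattori--Stallings trace, pairs the endomorphism complex of $T$ perfectly with itself. It therefore gives a symmetrising form on $A^\Psi$, whose restriction to $E$ is $x\mapsto(-1)^nt(\sigma^{-1}(x))$. Identify the module of $A^\Psi$ with $M$ through $\theta$. By (a), the image of $\rho$ is the same for the two algebras, namely the preimage of $R$. By the first paragraph, the space $K$ for $A^\Psi$ is $(z_\sigma\rho(C))^\perp$. This equals $\rho(C)^\perp$ exactly when $z_\sigma$ acts on $M$ as an element of $\rho(C)$.
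\end{proof}

\begin{cor}\label{cor:hereditary}
Let $A$ be symmetric and suppose $\HH^2(\Lambda,R^*)=0$, as is the case if $\Lambda$ is the path algebra of an acyclic quiver. There is a self-perverse equivalence of width $n$ at $P$ if and only if there are $\sigma$, $\tau$ and $\theta:\Omega^nM\cong{}_\sigma M$ satisfying \textup{(a)}, with $z_\sigma$ acting stably on $M$ as an element of $R$.

If $\Lambda=k$, the condition is that $\Omega^nM\cong{}_\sigma M$ for some $\sigma$ such that $z_\sigma$ acts stably on $M$ as a scalar. In particular, it holds whenever $\Omega^nM\cong M$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} and Lemma \ref{lem:symmetric}.
\end{proof}

Over an algebraically closed field, $\Lambda=k$ means that $e$ omits a single vertex, at which there is no loop. This is the situation for the blocks of $\mathfrak S_6$ and $\mathfrak S_8$ in characteristic $3$ considered in \cite[Section 5]{Dab}. Those algebras are graded by path length, $t$ may be taken homogeneous, $E$ is connected, and the automorphisms $\sigma$ preserve the grading. Hence $z_\sigma$ is a scalar. The isomorphisms $\Omega^2M\cong{}_\sigma M$ and $\Omega^3M\cong{}_\sigma M$ recorded there thus already yield the two autoequivalences, and no sequence of $E$-$E$-bimodules is needed.

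\subsection{Blocks of finite groups}

Say that $(A,e)$ is \emph{defined over a finite field} if $A=k\otimes_{k_0}A_0$ and $e\in A_0$, for some finite subfield $k_0$. This always holds if $k$ is algebraic over a finite field. After conjugating $e$, it also holds for the basic algebra of any block of a finite group over an algebraically closed field of positive characteristic. The counting argument below is in the spirit of Alperin \cite{Alp}.

\begin{thm}\label{thm:finite}
If $(A,e)$ is defined over a finite field, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a self-perverse equivalence of some positive width at $P$.
\item The idempotent $e$ is reflexive and $M$ is periodic.
\item The idempotent $e$ is reflexive and $\dim\Omega^mM$ does not tend to infinity.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (iii), and clearly (ii) implies (iii). Assume (iii), so that $\dim\Omega^mM\le d$ for some $d$ and infinitely many $m$. For these $m$ we have $\dim(\Omega^mM)^\vee\le d\dim E$. Moreover $\End(V_m)$ is an extension of $\Lambda$ by a quotient of $(\Omega^mM)^\vee\otimes_E\Omega^mM$. So $\dim A^{(m)}$ is bounded for these $m$.

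The minimal resolution of $M$ is defined over $k_0$, and hence so are $\Omega^mM$ and $(A^{(m)},e)$. Over $k_0$ there are only finitely many modules and pairs of bounded dimension. Thus two of the pairs $(A^{(m)},e)$ are isomorphic, which gives (i) by Corollary \ref{cor:cycle}. Likewise $\Omega^mM\cong\Omega^{m+n}M$ for some $m$ and some $n\ge1$. Then $M\cong\Omega^nM$ in $\Dsg(E)$, and hence as modules. This is (ii).
\end{proof}

Rickard \cite[Theorem 2.3]{Ric13} showed that, for symmetric $A$, the $A^{(m)}$ have unbounded Cartan invariants when the resolution of $M$ is unbounded. For a block, Theorem \ref{thm:finite} shows that the only alternative is that the iterated tilts return to $A$.

\section{Examples}\label{sec:examples}

\subsection{A construction of symmetric algebras}

\begin{lem}\label{lem:construct}
Let $E$ have a symmetrising form $t$, let $M$ be an $E$-module without projective summands, and let $R$ be a basic subalgebra of $\End_E(M)$ which embeds in $\stEnd_E(M)$. There is a symmetric algebra $A=A(E,t,M,R)$, with a form extending $t$, such that $eAe=E$, $eAf=M$, $\Lambda=R$ and $\pi$ is the given embedding.
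\end{lem}

\begin{proof}
Form the algebra
\[
\tilde A=\begin{pmatrix}E&M\\ M^\vee&R\oplus(M^\vee\otimes_EM)\end{pmatrix}.
\]
Here $R$ acts in the natural way, and the remaining products are determined by $m\varphi=\varphi(m)$ and $\varphi m=\varphi\otimes m$. Extend $t$ by zero on $M$, $M^\vee$ and $R$, and by $t(\varphi\otimes m)=t(\varphi(m))$. Then $t(xy)=t(yx)$ on $\tilde A$. Let $J$ be the radical of this bilinear form. It is an ideal, and $A=\tilde A/J$ is symmetric.

The form is non-degenerate on $E$ and pairs $M$ perfectly with $M^\vee$. So $J$ lies in the lower right corner, and $MJ=0$. If $r+y\in J$, with $r\in R$ and $y\in M^\vee\otimes_EM$, then $r$ is stably zero, so $r=0$. Hence $\Lambda=R$. Finally, $\rad E$, $M$ and $M^\vee$ generate a nilpotent ideal with quotient $(E/\rad E)\times R$, so $A$ is basic.
\end{proof}

As a first use, we show that (b) cannot be omitted. Let $k$ have characteristic $2$, let $E_1=k[x]/(x^6)$, and put
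\[
E=E_1\times E_1,\qquad M=\bigl(E_1/(x^2),\,E_1/(x^4)\bigr).
\]
Choose $t=(t_1,t_2)$ with $t_1(x^5)=t_2(x^5)=t_2(x^4)=1$ and $t_1(x^4)=0$, and let $A=A(E,t,M,k)$. We have $\Omega M\cong{}_\sigma M$ exactly when $\sigma$ exchanges the factors, and then (a) holds and $\HH^2(\Lambda,N)=0$.

Every automorphism of $E_1$ preserves $kx^4$. So the second component $z$ of $z_\sigma$ satisfies $t_2(zx^4)=0$, and is a non-zero multiple of $1+x$ modulo $x^2$. This is not a scalar in $\stEnd(E_1/(x^4))=k[x]/(x^2)$. By Corollary \ref{cor:hereditary}, $A$ has no self-perverse equivalence of width $1$ at $P$.

\subsection{A non-zero obstruction}

We next show that (c) cannot be omitted. For $\lambda\in k$, let $A_\lambda$ have vertices $e,f$, loops $x$ at $e$ and $y$ at $f$, arrows $a=eaf$ and $b=fbe$, and relations
\[
xa=ay,\quad bx=yb,\quad ab=x^2,\quad y^2=\lambda ba,\quad x^2a=0=bx^2.
\]
For $\lambda\ne0,1$ these algebras occur in \cite{BS}. A basis is
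\[
e,\,x,\,x^2,\,x^3,\quad a,\,xa,\quad b,\,bx,\quad f,\,y,\,ba,\,bxa,
\]
and the sum of the coefficients of $x^3$ and $bxa$ is a symmetrising form. Here $E=k[x]/(x^4)$, $M\cong E/(x^2)$, $\Lambda=k[y]/(y^2)$ and $K=0$. Since $y$ acts on $M$ as the central element $x$, any isomorphism $\Omega M\cong M$ satisfies (a) and (b), with $\sigma$ and $\tau$ the identity.

The complex $V_1$ is $P\xrightarrow{a}Q$. Let $a':P[1]\to V_1$ and $b':V_1\to P[1]$ be given in degree $1$ by $x^2$ and by the identity, and let $y'=(x,y)\in\End(V_1)$. The chain map $(ab,ba)$ is null-homotopic, so
\[
y'^2=(x^2,\lambda ba)=(1-\lambda)(x^2,0)=(1-\lambda)b'a'.
\]
The other relations hold unchanged for $x,y',a',b'$. With the idempotents, these elements generate $E$, $\Omega M$, its dual and $\Lambda$, and hence $A_\lambda^{(1)}$. The Euler form gives $\dim\End(V_1)=4-2-2+4=4$, so $\dim A_\lambda^{(1)}=12$. Therefore $(A_\lambda^{(1)},e)\cong(A_{1-\lambda},e)$.

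An isomorphism $(A_\kappa,e)\to(A_\lambda,e)$ multiplies $x,y,a,b$ by non-zero scalars $c_x,c_y,c_a,c_b$ modulo the square of the radical. The quadratic relations force $c_x=c_y$, $c_ac_b=c_x^2$ and $\kappa=\lambda$. By Corollary \ref{cor:cycle}, $A_\lambda$ has a self-perverse equivalence of width $1$ at $P$ if and only if $2\lambda=1$. For every other $\lambda$, the obstruction is non-zero.

\subsection{A periodic module which is not strongly periodic}

The remaining examples use modules whose parameters move under $\Omega$, a device familiar from Liu and Schulz \cite{LS}. Let $W=k^3$ and $Z=k^2$. Let $B=k\oplus W\oplus Z$ be the graded algebra in which the product of $u,v\in W$ is
\[
uv=(u_0v_1-u_1v_0,\;u_2v_0-u_1v_2)\in Z.
\]
Let $E=B\ltimes B^*$ be its trivial extension, a local symmetric algebra of dimension $12$, and fix a symmetrising form $t$. The space $W$ embeds in $\rad E/\rad^2E$. For $a\in k^\times$ and $b\in k$, put
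\[
v(a,b)=(1,a,b)\in W,\qquad M(a,b)=E/Ev(a,b).
\]
For $v=v(a,b)$ we have $Wv=Z=vW$. So right multiplication by $v$ has rank $3$ on each of $B$ and $B^*$, and rank $6$ on $E$. As $v(a,ab)v(a,b)=0$, its kernel is $Ev(a,ab)$. Hence
\begin{equation}\label{eq:omega}
\Omega M(a,b)\cong M(a,ab).
\end{equation}

For an $E$-module $X$, let $\Sigma(X)\subset\rad E/\rad^2E$ be the span of the entries of a minimal presentation matrix. It depends only on the stable isomorphism class of $X$, and $\Sigma({}_\sigma X)=\sigma^{-1}(\Sigma(X))$. We have $\Sigma(M(a,b))=kv(a,b)$.

\begin{thm}\label{thm:notstrong}
Let $k$ be any field and $M=M(1,0)$. The symmetric algebra $A(E,t,M,k)$ has a self-perverse equivalence of width $1$ at $P$, but $M$ is not strongly $\sigma$-periodic of period $n$ for any $\sigma$ and any $n\ge1$.
\end{thm}

\begin{proof}
The first statement follows from \eqref{eq:omega} and Corollary \ref{cor:hereditary}. Suppose $M$ is strongly $\sigma$-periodic of period $n$, relative to $\alpha$. This persists under field extension, so we may assume that $k$ is algebraically closed.

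Represent $\alpha$ by a bimodule map $\Omega^n_{E\otimes E^{\op}}E\to{}_\sigma E$. Add a free bimodule to the source to make the map surjective, and let $Y$ be the kernel. Then $Y$ is free as a right module, and $\alpha$ induces a stable isomorphism $\Omega^nX\to{}_\sigma X$ exactly when $Y\otimes_EX$ is free.

The module $Y\otimes_EM(a,b)=Y/Yv(a,b)$ has dimension $d=\frac12\dim Y$. It is therefore free if and only if
\[
\dim Y/\bigl((\rad E)Y+Yv(a,b)\bigr)\le d/12.
\]
This is an open condition on $(a,b)$, and it holds at $(1,0)$. By \eqref{eq:omega}, we have $M(a,a^nb)\cong{}_\sigma M(a,b)$ on a dense set of parameters. On that set, $\sigma^{-1}(v(a,b))$ is proportional to $v(a,a^nb)$ modulo $\rad^2E$.

It follows that $\sigma^{-1}$ preserves $W\subset\rad E/\rad^2E$. The coordinates $\ell_0,\ell_1,\ell_2$ of $\sigma^{-1}(v(a,b))$ are polynomials of degree at most one in $a,b$, and they satisfy $\ell_1=a\ell_0$ and $\ell_2=a^nb\ell_0$. Comparing degrees gives $\ell_0=\ell_1=\ell_2=0$, which is impossible.
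\end{proof}

Thus the natural transformation cannot be deleted from \cite[Theorem 4.5]{Dab}, even if one allows the period to differ from the width.

\subsection{A periodic module which gives no autoequivalence}

Our last example is governed by (a).

\begin{thm}\label{thm:notenough}
Suppose $k$ is not algebraic over a finite field. There are symmetric algebras $A$ and $A'$, with the same $E$ and $M$ and with $\Omega M\cong M$, such that:
\begin{enumerate}[label=(\roman*)]
\item $A'$ has a self-perverse equivalence of width $1$ at $P'$;
\item $A$ has no self-perverse equivalence of positive width at $P$;
\item the algebras $A^{(2m)}$ have the same Cartan matrix and fall into infinitely many Morita equivalence classes.
\end{enumerate}
\end{thm}

\begin{proof}
Keep $E$ as above, and choose $q\in k^\times$ of infinite order. By \eqref{eq:omega}, each of
\[
M_0=M(q,0),\quad M_1=M(q^2,0),\quad M_2=M(1,1),\quad M_3=M(1,q)
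\]
is isomorphic to its syzygy. No three of the four lines $\Sigma(M_i)\subset W$ are coplanar.

The definition of $M(a,b)$ makes sense over $E\otimes k[\varepsilon]/(\varepsilon^2)$, with $a$ a unit. Filtering by $\varepsilon$ shows that \eqref{eq:omega} remains true for the underlying $E$-modules. So the modules $X_m=M(q+\varepsilon,q^m\varepsilon)$ satisfy $\Omega X_m\cong X_{m+1}$. The planes
\[
\Sigma(X_m)=k(1,q,0)+k(0,1,q^m)
\]
are pairwise distinct. The module $X_0$ is an extension of $M_0$ by itself, and it is non-split because $\Sigma(X_0)\neq\Sigma(M_0)$. Since $\Omega M_0\cong M_0$, it is the cone in the stable category of a stably non-zero map $g:M_0\to M_0$.

Put $M=M_0\oplus M_0\oplus M_1\oplus M_2\oplus M_3$, and regard $g$ as a map from the first summand to the second. Let $R'\cong k^5$ be spanned by the five projections, and let $R=R'\oplus kg$. Then $R\cong T_2\times k^3$, where $T_2$ is the algebra of upper triangular $2\times2$ matrices. Both $R$ and $R'$ embed in $\stEnd_E(M)$. Set
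\[
A=A(E,t,M,R),\qquad A'=A(E,t,M,R').
\]
Part (i) follows from Corollary \ref{cor:hereditary}, with $\sigma$ and $\tau$ the identity.

Suppose $A$ has a self-perverse equivalence of width $n\ge1$ at $P$. Theorem \ref{thm:main} gives $\sigma$, $\tau$ and $\theta$ satisfying (a). Every automorphism of $T_2$ is inner. After altering $\theta$ by a unit of $R$, we may therefore assume that $\tau$ fixes $T_2$ pointwise and permutes the other three factors. Then $\sigma$ fixes the line $\Sigma(M_0)$ and permutes the other three lines. Moreover $\theta$ identifies the morphisms $\Omega^ng$ and ${}_\sigma g$, so that their cones $\Omega^nX_0$ and ${}_\sigma X_0$ are stably isomorphic.

Now $\sigma^6$ fixes four lines in general position in $W$, so it acts on $W$ as a scalar. Hence
\[
\Sigma(X_{6n})=\Sigma({}_{\sigma^6}X_0)=\Sigma(X_0),
\]
a contradiction. This proves (ii).

Each $M_i$ has a minimal resolution with all terms free of rank one. So the indecomposable summands of $P[2m]\oplus V_{2m}$ have the same classes in $K_0(\Perf(A))$ as those of $A$, and the Cartan matrices agree. A basic algebra has only finitely many conjugacy classes of idempotents. If the $A^{(2m)}$ fell into finitely many Morita equivalence classes, two of the pairs $(A^{(2m)},e)$ would thus be isomorphic. By Corollary \ref{cor:cycle}, this contradicts (ii).
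\end{proof}

By Theorems \ref{thm:finite} and \ref{thm:notenough}, periodicity of $M$ guarantees a self-perverse equivalence of positive width for all symmetric $k$-algebras if and only if $k$ is algebraic over a finite field. Part (iii) also supplies an infinite family of derived equivalent, Morita inequivalent algebras with a common Cartan matrix, of which Rickard \cite[Section 4]{Ric13} remarked that he knew no example. His accompanying question concerns algebras derived equivalent to blocks, and we make no claim about that case.

\end{document}
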